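# The imprimitive affine permutation groups of rank 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Yi and Zhu classified the reducible groups $G\le \mathrm{GL}_n(p)$ with three orbits on vectors, under the hypothesis $O_p(G)=1$. We remove this hypothesis. If $W$ is the invariant subspace, then $O_p(G)$ is transitive on every nontrivial coset of $W$, except for six individual groups and two explicit infinite families of solvable groups. We also determine when $O_p(G)$ has this transitivity property. It is automatic if $O_p(G)\ne1$ and $\dim W\neq n/2$.

## 1. Introduction

Let $V$ be a finite vector space over $\mathbb F_p$ and let $G\le\mathrm{GL}(V)$. The affine group $V{:}G$ has rank 3 if and only if $G$ has three orbits on $V$. It is imprimitive if and only if $G$ is reducible.

### Previous results

The primitive affine groups of rank 3 were classified by Foulser [5] and Liebeck [11]. Huang, Li and Zhu [8] proved a reduction theorem for imprimitive rank 3 groups, in which the affine groups belong to one of the unresolved classes. Li, Yi and Zhu [10] completed the semiprimitive case. The best result I know of for reducible $G$ is the following.

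**Theorem (Li, Liu, Yi and Zhu [9]).** *If $G$ is reducible and $O_p(G)=1$, then $G$ has three orbits if and only if $V=\mathbb F_2^4$ and $G\cong \mathrm{GL}_3(2)$ is the stabiliser in a subgroup $A_7<\mathrm{GL}_4(2)$ of a nonzero vector or of a hyperplane.*

The case $O_p(G)\neq1$ is left open there. We treat all reducible groups. The proof does not assume the theorem above and needs no machine computation.

### Notation

Let $G$ stabilise $0<W<V$. Put $U=V/W$ and identify $V$ with $W\oplus U$ as a vector space. Write $X^\#=X\setminus\{0\}$ and $Q=\mathrm{Hom}_{\mathbb F_p}(U,W)$. The stabiliser of $W$ is $Q{:}(\mathrm{GL}(W)\times \mathrm{GL}(U))$, where
$$(\phi,h):(w,u)\mapsto (hw+\phi(hu),\,hu).$$

Let $H$ be the image of $G$ in $\mathrm{GL}(W)\times\mathrm{GL}(U)$, and let $P=G\cap Q$. Then $P$ is an $H$-submodule of $Q$, and
$$G=G(H,P,z):=\{(\phi,h): h\in H,\ \phi+P=z(h)\}$$
for a cocycle $z\in Z^1(H,Q/P)$. Every triple $(H,P,z)$ gives a group, and cohomologous cocycles give conjugate groups.

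Call $H$ **admissible** if it is transitive on $W^\#$ and on $U^\#$. This is necessary for $G$ to have three orbits, and it implies $P=O_p(G)$. For admissible $H$, call $P$ **full** if
$$Pu:=\{\phi(u):\phi\in P\}=W$$
for one, and hence every, $u\in U^\#$. This says that $O_p(G)$ is transitive on each nontrivial coset of $W$.

For a finite field $F$ of characteristic $p$, let $\mathrm{Tr}$ be the trace to $\mathbb F_p$. Let $\gamma_h$ be the field automorphism associated with $h\in\Gamma\mathrm L_1(F)$. For $a\in F$, define a map of $F\oplus F$ by
$$[a,h]:(w,u)\mapsto (h(w)+a\,h(u),\ h(u)).$$

### New results

**Theorem A.** *The group $G=G(H,P,z)$ has exactly three orbits on $V$ if and only if either $H$ is admissible and $P$ is full, or $G$ is conjugate to one of the following groups, for which $P$ is not full.*

1. *$V=\mathbb F_2^4$, and $G$ is one of the two groups $\mathrm{GL}_3(2)$ above.*
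2. *$V=\mathbb F_2^6$ and $G=2^3.\mathrm{GL}_3(2)$. Here $H=\mathrm{GL}_3(2)$, $W=U^*$, $P$ is the space of alternating forms on $U$, and $z$ represents the unique nonzero class in $H^1(H,Q/P)$.*
3. *$V=\mathbb F_5^4$, and $G$ is one of three groups, of orders $600$, $1200$ and $2400$. Here $W=U=\mathbb F_5^2$ and $H=\{((\det g)^2g,\,g):g\in B\}$ with $\mathrm{SL}_2(5)\le B\le \mathrm{GL}_2(5)$. The module $P$ consists of the scalars, and $z$ represents a nonzero class in the one-dimensional space $H^1(H,Q/P)$.*
4. *$V=F\oplus F$ and*
$$G=\{[a,h]: h\in B,\ \mathrm{Tr}(a)=\chi(h)\}.$$
*Here $B\le \Gamma\mathrm L_1(F)$ is transitive on $F^\#$, and $\chi:B\to(\mathbb F_p,+)$ is an epimorphism.*
5. *$p=2$, $V=F\oplus F$ and*
$$G=\Big\{[a,h]: h\in B,\ \mathrm{Tr}(a)=\kappa(h),\ \mathrm{Tr}(\delta a)=\tbinom{\kappa(h)}2\Big\}.$$
*Here $B\le \Gamma\mathrm L_1(F)$ is transitive on $F^\#$, $\kappa:B\to\mathbb Z/4$ is an epimorphism, and $\delta\in F$ satisfies $\gamma_h(\delta)=\delta+\kappa(h)$ for all $h\in B$. In these equations integers are read modulo $2$.*

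The data in (4) exist whenever $p$ divides $|B|$. By the additive Hilbert 90, the data in (5) exist whenever $4$ divides $|B|$.

**Theorem B.** *Let $H$ be admissible and let $P\neq0$ be an $H$-submodule of $Q$.*

(i) *$P$ is full unless $\dim U=\dim W\ge2$.*

*Now suppose that $\dim U=\dim W=d$.*

(ii) *If $d=2$, then $P$ is not full if and only if $\dim P=1$.*

(iii) *Let $d\ge3$ and let $H$ be nonsolvable, with $S=H^\infty$ the last term of its derived series. Then $P$ is not full if and only if either $P\subseteq \mathrm{Hom}_S(U,W)$, or there is a nonzero $S$-invariant bilinear map $b:W\times U\to \mathbb F_p$ with $b(\phi u,u)=0$ for all $\phi\in P$ and $u\in U$.*

(iv) *Let $H\le \Gamma\mathrm L_1(F)\times\Gamma\mathrm L_1(F)$, where $|F|=p^d$. For $0\le i,j<d$, define a character of $H\cap(F^\times\times F^\times)$ by $\chi_{ij}(s,t)=(t^{p^i}/s)^{p^j}$. Then $P$ is not full if and only if there is $\lambda\in F^\times$ such that*
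$$\sum_{(i,j):\,\chi_{ij}=\chi}(\lambda a_i)^{p^j}=0$$
*for every character $\chi$ and every map $x\mapsto\sum_i a_ix^{p^i}$ in $P$.*

Theorem A and Theorem B(i) immediately give the following.

**Corollary C.** *Suppose that $\dim W\ne\frac12\dim V$ and that $G$ is not one of the two groups in (1). Then $G$ has three orbits if and only if it is transitive on $W^\#$ and on $(V/W)^\#$, and $O_p(G)\neq 1$.*

The generic groups in Theorem A are parametrised rather than tabulated. The group $H$ is any subdirect product of two transitive linear groups, $P$ is any full submodule, and $z$ is arbitrary. Theorem B covers every admissible $H$ except finitely many solvable groups with $|U|=|W|=81$. For those we leave fullness as the linear condition $Pu=W$. Theorem A has no such restriction.

The new groups also answer Problem 4 in the arXiv version of [8]. It asks for an imprimitive rank 3 group, affine on a block $\Delta$, with an elementary abelian self-centralising normal subgroup, such that $K_{(\Delta)}$ is nontrivial and intransitive on another block. Here $K$ is the kernel of the action on blocks. For $V{:}G$ with $G$ in (2)–(5), we have $K=W\times P$ and $K_{(W)}=P\ne0$. Both $V$ and $K$ are self-centralising, so all these groups are examples.

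From [9] I take the idea that vanishing first cohomology forces an extra orbit. From [8, 9] I take the use of Guralnick's theorem.

## 2. Preliminaries

### Transitive linear groups

We use the theorem of Huppert and Hering ([7]; see [11, Appendix 1]). If $A\le\mathrm{GL}_d(p)$ is transitive on nonzero vectors and $S=A^\infty$, then one of the following holds.

- **(H1)** $A\le\Gamma\mathrm L_1(p^d)$.
- **(H2)** $d=2$ and $p$ is odd.
- **(H3)** $d\geq3$, $p^d=q^m$ with $q=p^f$, and $A\le \Gamma\mathrm L_m(q)$. The group $S$ is $\mathrm{SL}_m(q)$ with $m\ge2$, or $\mathrm{Sp}_m(q)'$ with $m\ge4$, or $G_2(q)'$ with $m=6$ and $p=2$, or $A_7$ with $(m,q)=(4,2)$.
- **(H4)** $p^d=3^4$ and $S$ is $\mathrm{SL}_2(5)<\mathrm{SL}_2(9)$ or $2^{1+4}_-.A_5<\mathrm{Sp}_4(3)$; or $p^d=3^6$ and $S=\mathrm{SL}_2(13)<\mathrm{Sp}_6(3)$. Here $|A|_3=3$.
- **(H5)** $p^d=3^4$ and $A$ is a $\{2,5\}$-group.

We use these standard properties of the list.

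In (H3) and (H4), $S$ is irreducible, its reducible normal subgroups are central, and it lies in every nonsolvable normal subgroup of $A$. Given $p$, the group $S/Z(S)$ determines $d$ and the conjugacy class of $S$. Apart from $2^{1+4}_-.A_5$, the group $S$ is quasisimple, and it is the quotient of its universal cover by a Hall subgroup of the centre (see the Schur multipliers in [2]).

In (H3), $S$ is transitive on nonzero vectors, and the fixed space of a Sylow $p$-subgroup $T$ of $S$ is an $\mathbb F_q$-line. For groups of Lie type this is the highest weight line. For $A_6$, $A_7$ and $G_2(2)'$ it holds because $N_S(T)=T$, while $N_S(T)$ is transitive on the nonzero fixed vectors by Sylow's theorem.

### Other quoted results

**(Q1)** (Guralnick [6].) Suppose a nonabelian simple group has a subgroup of index $p^k>1$. Then it is $A_{p^k}$, or $\mathrm{PSL}_n(r)$ with $p^k=(r^n-1)/(r-1)$, or one of $\mathrm{PSL}_2(11)$, $M_{11}$, $M_{23}$, $\mathrm{PSU}_4(2)$.

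**(Q2)** (See [3].) For $k\ge3$ we have $H^1(\mathrm{SL}_k(q),\mathbb F_q^k)=0$, except that this group has order 2 for $\mathrm{SL}_3(2)$.

**(Q3)** (Alperin [1].) Let $V_i$, for $i\in\mathbb Z/f$, be the Frobenius twists of the natural module of $S=\mathrm{SL}_2(2^f)$ over $\overline{\mathbb F}_2$, where $f\ge2$. Then $\dim H^1(S,V_i)=1$, and $H^1(S,V_i\otimes V_j)=0$ for $i\ne j$.

**(Q4)** (Steinberg [12].) Let $L_1,L_2$ be the two fundamental 4-dimensional modules of $\mathrm{Sp}_4(2^f)$ over $\overline{\mathbb F}_2$. The products of Frobenius twists $L_1^{(i)}\otimes L_2^{(j)}$, for $0\le i,j<f$, are simple and pairwise nonisomorphic.

**(Q5)** (Chouinard [4].) A module for a finite group in characteristic $p$ is projective if it is projective over every elementary abelian $p$-subgroup.

Data on a few small groups, taken from [2], are stated where they are used. We also need the following fact, which is checked on monomials.

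**(Σ)** If $p^k>4$, every polynomial function of degree at most 2 on $\mathbb F_p^k$ has sum zero.

### Exceptional groups

Let $H$ be admissible, with images $A\le\mathrm{GL}(W)$ and $B\le \mathrm{GL}(U)$. For $u\in U^\#$, the group $H_u$ acts on $W/Pu$ by
$$h*w=hw+z(h)u.$$
This is its action on the $P$-orbits in the coset $W\times\{u\}$. So $G$ has three orbits if and only if this action is transitive. In particular, $G$ has three orbits when $P$ is full.

Call $G$ **exceptional** if it has three orbits and $P$ is not full. To prove Theorem A we must determine the exceptional groups.

**Lemma 2.1.** *Let $G$ be exceptional.*

(a) *A Sylow $p$-subgroup of $H_u$ is transitive on $W/Pu$, and $[z]\neq0$.*

(b) *Let $N$ be a normal $p'$-subgroup of $H$. After conjugation, $z$ vanishes on $N$ and takes values in $(C_Q(N)+P)/P$. In particular $C_Q(N)\ne0$.*

(c) *$G$ is also exceptional on $V^*$, which has submodule $U^*$ and quotient $W^*$.*

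(d) *Suppose that $p=2$, that $\dim U=\dim W$, and that the vectors outside $W$ have stabilisers of odd order. Then every involution of $G$ is trivial on $W$.*

*Proof.* (a) A transitive group of $p$-power degree has a transitive Sylow $p$-subgroup. If $z=0$, then $0\in W/Pu$ is a fixed point.

(b) This follows from (a), coprime action and the inflation–restriction sequence.

(c) Each element fixes equally many vectors in $V$ and in $V^*$, so the numbers of orbits agree. Non-fullness means that $x(Pu)=0$ for some nonzero $u\in U$ and $x\in W^*$. This condition is self-dual.

(d) An involution $t$ satisfies $C_V(t)\subseteq W$ and $\dim C_V(t)\ge\frac12\dim V$. ∎

## 3. Proof of Theorem B

**Part (i).** Let $a=\dim U$ and $d=\dim W$, and suppose that $P\ne0$ is not full. As in Lemma 2.1(c), $H$ is transitive on $(W^*)^\#$. Hence the spaces
$$\{x\in W^*:x(Pu)=0\}\quad(u\ne0),\qquad \{u\in U:x(Pu)=0\}\quad (x\neq0)$$
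have constant dimensions $s$ and $t$ respectively, with $0<s<d$ and $0<t<a$. Counting pairs gives
$$(p^a-1)(p^s-1)=(p^d-1)(p^t-1).$$
If $a>d$, then $s<t$. Modulo $p^{s+1}$ the left side is then $1-p^s$ and the right side is $1$, a contradiction. By symmetry $a=d$, and $d>s\geq 1$.

**Part (ii).** If $P$ is not full, then $\langle u\rangle\mapsto Pu$ is an $H$-map between two transitive sets of size $p+1$, so it is a bijection. An element of $P$ of rank one would force $p$ lines to have the same image. Thus the nonzero elements of $P$ are invertible, and $\dim P=\dim Pu=1$. The converse is clear.

**Part (iv).** The module $P$ is not full exactly when some $\lambda\ne0$ satisfies $\mathrm{Tr}(\lambda\phi(1))=0$ for all $\phi\in P$. By invariance of $P$, this is equivalent to
$$\mathrm{Tr}(\lambda s^{-1}\phi(t))=\sum_{i,j}(\lambda a_i)^{p^j}\chi_{ij}(s,t)=0$$
for all $\phi\in P$ and all $(s,t)\in H\cap(F^\times\times F^\times)$. Now use linear independence of characters.

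**Part (iii).** Let $\mathcal B$ be the space of all $S$-invariant bilinear maps $b:W\times U\to\mathbb F_p$ with $b(\phi u,u)=0$ for all $\phi\in P$ and $u\in U$.

If $\mathcal B\ne0$, then $P$ is clearly not full. Suppose that $0\neq P\subseteq\mathrm{Hom}_S(U,W)$. Since $S$ is irreducible on at least one of $U$ and $W$, they are isomorphic irreducible $S$-modules. As $S$ is nonabelian, $|P|\le|\mathrm{End}_S(U)|<|W|$, so $P$ is not full.

The converse is contained in the next proposition.

**Proposition 3.1.** *Let $H$ be admissible and nonsolvable, let $\dim U=\dim W\ge3$, and suppose that $P$ is not full. If $P=0$, assume also that $H$ is faithful and of type (H3) on both $U$ and $W$. Then $S$ is faithful on $U$ and on $W$, and one of the following holds.*

- **(D)** *$\mathcal B\neq0$.*
- **(N)** *$S$ is $\mathrm{SL}_m(q)$ with $m\ge3$, or $A_7$. Moreover $W\cong U$ as $S$-modules, and $P\subseteq\mathrm{Hom}_S(U,W)\cong\mathbb F_q$.*
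- **(T)** *$S=\mathrm{Sp}_4(2^f)'$ and $P=0$.*

*Proof.* Suppose first that $P\ne0$. The kernel of $H$ on $U$ stabilises $Pu$, so it is reducible on $W$. Dually, the kernel on $W$ is reducible on $U$. By Section 2, both kernels are solvable, so $A$ and $B$ are nonsolvable. Both kernels meet $S$ in central subgroups. Since $S$ is perfect,
$$A^\infty/Z(A^\infty)\cong S/Z(S)\cong B^\infty/Z(B^\infty).$$
So $A^\infty$ and $B^\infty$ are the same entry of the list. If they are quasisimple, they are quotients of the universal cover of $S$ by the same Hall subgroup of its centre. Thus $S$ is faithful on both modules.

We now go through the possibilities, allowing $P=0$ in the first.

*Case 1: type (H3).* The module $W$ is a twist of $U$ by an automorphism of $S$. Inner, diagonal and field automorphisms preserve the isomorphism type of $U$ over $\mathbb F_p$. This leaves three possibilities.

(a) $W^*\cong U$. Identify these modules, and let $T$ be a Sylow $p$-subgroup of $S_u$, hence of $S$. The annihilator of $Pu$ in $U$ is nonzero and $T$-invariant, so it contains $\lambda u$ for some $\lambda\in \mathbb F_q^\times$. Put $b(w,x)=(\lambda x)(w)$. As $S$ is transitive on $U^\#$, we have $b\in\mathcal B$, giving (D).

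(b) $W\cong U$, and $S$ is $\mathrm{SL}_m(q)$ with $m\geq3$ or $A_7$. Identify $W$ with $U$. As $S_u$ is transitive on $U\setminus\mathbb F_qu$, we have $Pu\subseteq\mathbb F_qu$ for all $u$. An additive map preserving every $\mathbb F_q$-line is a scalar, so (N) holds.

(c) $S=\mathrm{Sp}_4(2^f)'$ and $W$ is the twist of $U$ by a graph automorphism. Write $Q=\bigoplus_\sigma Q_\sigma$, where $\sigma\in\mathrm{Aut}(\mathbb F_q)$ and $Q_\sigma$ consists of the $\sigma$-semilinear maps. Over $\overline{\mathbb F}_2$, the $Q_\sigma$ become the sums over the distinct Galois orbits of the modules in (Q4). So they are simple and pairwise nonisomorphic. This remains true for $A_6$, where the 16-dimensional module becomes the sum of two Galois conjugate simple modules of dimension 8 [2]. Every $Q_\sigma$ is full, so $P=0$, giving (T).

*Case 2: $S=\mathrm{SL}_2(5)$.* We may identify $W$ and $U$ with $\mathbb F_9^2$, which has an invariant alternating form $\langle\, ,\rangle$. Then
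$$Q=\mathbb F_9\oplus\mathfrak{sl}_2(9)\oplus Q',$$
where $Q'$ consists of the antilinear maps. The summand $\mathfrak{sl}_2(9)$ is simple of dimension 6 over $\mathbb F_3$. Also $Q'=\mathbb F_9\otimes I$, where
$$I=\{\phi\in Q':\langle\phi x,x\rangle\in\mathbb F_3\text{ for all }x\}$$
is the absolutely simple 4-dimensional module of $A_5$.

The three summands have no common composition factor, and the last two are full. Hence $P\subseteq\mathbb F_9\oplus\lambda I$ for some $\lambda\in\mathbb F_9^\times$. Composing $\langle\,,\rangle$ with a linear map $\mathbb F_9\to\mathbb F_3$ with kernel $\lambda\mathbb F_3$ gives (D).

*Case 3: $A^\infty\cong B^\infty\cong 2^{1+4}_-.A_5$.* Squaring in $A^\infty$ and in $B^\infty$ defines two quadratic forms on $O_2(S)/Z(S)\cong2^4$. They coincide, because the nonzero singular vectors of each form the unique $A_5$-orbit of length 5. So $\Phi(O_2(S))=\langle(-1,-1)\rangle$.

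The module $2^4$ is the Steinberg module of $A_5$, which is projective. Therefore $S$ has a normal subgroup $E\cong2^{1+4}_-$ that is faithful on both $U$ and $W$. The space $\mathrm{Hom}_E(U,W)$ has dimension one, so the perfect group $S$ centralises it. Hence $U\cong W$, and $S$ is faithful on both.

Now $Q\cong\mathrm{End}(U)$ is the sum of the 16 distinct linear characters of $E$. These are permuted by $S$ in orbits of lengths 1, 5 and 10. So $Q$ is a sum of simple modules of these dimensions. Identify $Q$ with the bilinear forms on $U$. The summand of dimension 10 consists of the symmetric forms and is full. Hence $P$ consists of alternating forms, giving (D).

*Case 4: $S=\mathrm{SL}_2(13)$.* We use the following data [2]. Over $k=\overline{\mathbb F}_3$, the simple modules of $\mathrm{PSL}_2(13)$ are $1,7_a,7_b,13$ and three projective modules of dimension 12, the latter conjugate over $\mathbb F_3$. The other projective indecomposables have composition factors
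$$(1,13,1),\quad(7_a,7_b,7_a),\quad(7_b,7_a,7_b),\quad(13,1,13).$$
The modules $U$ and $W$ have defect zero, so $Q$ is projective.

If $W\not\cong U$, then $Q$ has dimension 36 and no fixed vector. So $Q\otimes k$ is the sum of the three modules of dimension 12. Then $Q$ is simple and $P=Q$, a contradiction.

Thus $Q=\mathrm{Alt}\oplus\mathrm{Sym}$, the spaces of alternating and symmetric forms on $U$. Their dimensions are 15 and 21. They are therefore the projective covers of the trivial module and of a 7-dimensional module $J$, and they have no common composition factor. To obtain (D), it suffices to show that the socle $J$ of $\mathrm{Sym}$ is full.

Suppose not. Take a subgroup $13{:}\langle t\rangle$ with $|t|=12$. Put $T=\langle t^4\rangle$ and $C=C_U(T)$, so that $\dim C=2$. For $u\in C^\#$, the space $\{v:J(u,v)=0\}$ is nonzero and $T$-invariant, so it contains some $v\in C^\#$. The group $N_S(T)$ is transitive on $C^\#$, so the images of $uv$ span at least two dimensions of the 3-dimensional space $S^2C$. Consequently
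$$\dim J|_C\le1. \tag{3.1}$$

Extend scalars to $k$ and regard $J$ as a space of quadratic forms. Choose coordinates $x_s$, for $s\in\{1,3,9,4,12,10\}$, of weight $s$ for the subgroup of order 13. Among quadratic monomials, each nonsquare weight occurs twice and each nonzero square weight occurs once. Since $J$ occurs twice in $\mathrm{Sym}$, its weights are zero and the nonsquares. So $J$ is spanned by a combination of the $x_sx_{-s}$ and by the $\langle t\rangle$-images of a form
$$\theta=\alpha x_1^2+\beta x_3x_{12}.$$

On $C$, the coordinates $x_1,x_3,x_9$ are nonzero multiples of one coordinate $X$. The others are nonzero multiples of a second coordinate $Y$. The element $t$ interchanges $X$ and $Y$ up to scalars. If $\alpha\ne0$, then $\theta$ and $t\theta$ are independent on $C$, contrary to (3.1).

If $\alpha=0$, then $J$ contains all the monomials $x_sx_{4s}$. Its common zero set then contains exactly two 3-spaces, the coordinate spaces indexed by $\{1,3,9\}$ and $\{4,12,10\}$. The perfect group $S$ fixes both, contrary to absolute irreducibility. ∎

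This completes the proof of Theorem B.

## 4. Cocycles with values in quadratic forms

Let $\mathrm{Qd}(U)$ be the module of $\mathbb F_p$-valued quadratic forms on the $\mathbb F_p$-space $U$.

**Proposition 4.1.** *Let $S\le \mathrm{GL}(U)$ be as in (H3) or (H4), with $S\neq\mathrm{SL}_3(2)$. If $y\in Z^1(S,\mathrm{Qd}(U))$, then $y_g(u)=0$ whenever $gu=u$.*

*Proof.* For $gu=u$, put $c(g,u)=y_g(u)$. The cocycle identity gives the following.

- The value $c(g,u)$ depends only on the class of $y$ restricted to $\langle g\rangle$.
- The map $c(\cdot,u):S_u\to\mathbb F_p$ is a homomorphism.
- The map $c(g,\cdot)$ is a quadratic form on $C_U(g)$.
- We have $c(hgh^{-1},hu)=c(g,u)$ for all $h\in S$.

Fix $u\neq0$.

*(a) Perfect stabilisers.* There is nothing to prove if $S_u$ is perfect. This covers $A_7$, where $S_u=\mathrm{SL}_3(2)$. It also covers $\mathrm{SL}_m(q)$ with $m\ge3$ and $(m,q)\ne(3,2),(3,3)$.

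It covers $G_2(q)$ for even $q\ge4$ as well. Let $\alpha,\beta$ be the short and long simple roots. Then $S_u$ is generated by the positive root groups and $L=\langle X_{\pm\beta}\rangle\cong \mathrm{SL}_2(q)$. The derived group of $S_u$ contains $L$. By the action of the torus of $L$, it contains all positive root groups except possibly $X_{2\alpha+\beta}$. The commutator formula for $[X_\alpha,X_\beta]$ supplies this last group.

*(b) $S=\mathrm{SL}_3(3)$.* Take $u=e_1$. The group $S_u$ is generated by elementary matrices $g$. Each is inverted by a diagonal matrix $h\in S$, and $hu=\pm u$. Thus $c(g,u)=c(g^{-1},\pm u)=-c(g,u)$.

*(c) $S=\mathrm{Sp}_m(q)$, with $m\ge4$ and $(m,q)\neq(4,2)$.* The group $S_u$ is generated by transvections. So it suffices to treat a transvection $g$, with centre $\mathbb F_qu_0$ say. Write
$$C_U(g)=u_0^\perp=\mathbb F_qu_0\oplus Y,\qquad |Y|>4.$$
The group $S_{u_0}$ centralises $g$ and is transitive on $u_0^\perp\setminus\mathbb F_qu_0$. Hence $c(g,\cdot)$ is constant on this set. Applying (Σ) to $Y$ shows that the constant is zero. Applying it to $\lambda u_0+Y$ then gives $c(g,\lambda u_0)=0$.

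*(d) $S=\mathrm{SL}_2(2^f)$ with $f\geq 2$, or $S=A_6$.* For $\mathrm{SL}_2(2^f)$ we have
$$\mathrm{Qd}(U)\otimes\overline{\mathbb F}_2\cong\bigoplus_i S^2V_i\ \oplus\ \bigoplus_{i<j}V_i\otimes V_j .$$
The module $S^2V_i$ has no fixed vector, and has a submodule $V_{i+1}$ with one-dimensional trivial quotient. By (Q3), perfectness of $S$ and the long exact sequence, $H^1(S,S^2V_i)=0$. Using (Q3) again, $H^1(S,\mathrm{Qd}(U))=0$.

In $A_6=\mathrm{Sp}_4(2)'$, every involution is conjugate into the natural subgroup $\mathrm{SL}_2(4)$. So $c(g,\cdot)=0$ for all involutions $g$. This suffices, as $S_u\cong S_4$ is generated by involutions.

*(e) $S=\mathrm{SL}_2(q)$ with $q\ge p^2$ odd, or $S=\mathrm{SL}_2(5)<\mathrm{SL}_2(9)$.* In $\mathrm{SL}_2(q)$, put $g_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Then $c(g_x,e_1)=\mathrm{Tr}(\alpha x)$ for some $\alpha$. Conjugating by diagonal matrices gives
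$$c(g_x,te_1)=\mathrm{Tr}(\alpha xt^{-2})\qquad(t\ne0).$$
These functions of $t$ are quadratic forms over $\mathbb F_p$. If $\alpha\ne0$, the character $t^{-2}$ is a linear combination of them, and hence of the characters $t^{p^i+p^j}$ with $0\le i,j<f$. So $q-1$ divides some $p^i+p^j+2$, which is at most $2q/p+2$. This forces $q=9$.

It remains to treat $\mathrm{SL}_2(9)$ and its subgroup $\mathrm{SL}_2(5)$. Let $\omega\in\mathbb F_9$ satisfy $\omega^2=-1$. Then $\mathrm{Qd}(U)$ is the direct sum of the submodules
$$\mathrm{Qd}^\pm=\{\theta:\theta(\omega x)=\pm\theta(x)\text{ for all }x\}.$$
Any $1\neq g\in S_u$ has order 3. The module $\mathrm{Qd}^-$ consists of the traces of binary quadratic forms over $\mathbb F_9$, so it is free over $\langle g\rangle$ and contributes nothing to $c$. Hence $c(g,\omega u)=c(g,u)$.

Some $h\in S$ inverts $g$, and any such $h$ satisfies $hu=\pm\omega u$. So $c(g,u)=c(g^{-1},\omega u)=-c(g,u)$.

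*(f) $S=\mathrm{SL}_2(13)$ or $2^{1+4}_-.A_5$.* In the first case $\mathrm{Qd}(U)$ is projective. In the second, $O_2(S)$ fixes no nonzero quadratic form. In both cases $H^1(S,\mathrm{Qd}(U))=0$.

*(g) $S=G_2(2)'\cong \mathrm{SU}_3(3)$.* This group has 63 involutions, all conjugate. It contains $L=\mathrm{SL}_3(2)$ with $U|_L=E\oplus E^*$, where $E$ is the natural module. As $L$-modules,
$$\mathrm{Qd}(U)=\mathrm{Qd}(E)\oplus \mathrm{Qd}(E^*)\oplus(E\otimes E^*).$$
The last summand is the sum of the trivial and Steinberg modules, so its first cohomology vanishes. For an involution $g\in L$, therefore,
$$c(g,(x,x'))=c_1(g,x)+c_2(g,x'),$$
where $c_1$ and $c_2$ come from cocycles of $L$ with values in $\mathrm{Qd}(E)$ and $\mathrm{Qd}(E^*)$.

Let $x_0$ span $[E,g]$. Then $g\in (L_{x_0})'$, so $c_1(g,x_0)=0$. The other two nonzero vectors of $C_E(g)$ are interchanged by $C_L(g)$. Hence $c_1(g,\cdot)$ is linear, and likewise so is $c_2(g,\cdot)$. Thus $c(g,\cdot)$ is linear on the 4-space $C_U(g)$, and it takes the value 1 either 0 or 8 times.

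Now count pairs consisting of an involution and a nonzero fixed vector. The group $S_u$ has 15 involutions, and $c(\cdot,u)$ is nonzero on either 0 or 8 of them. The subgroups of index 63 in $S$ are $\mathrm{GU}_2(3)$ and the monomial group $4^2{:}S_3$ [2]. The first has only 7 involutions, so $S_u=4^2{:}S_3$. This group has a unique subgroup of index 2, and 12 involutions lie outside it. Hence $c(\cdot,u)=0$. ∎

## 5. Proof of Theorem A

### 5.1. The listed groups are exceptional

For (1), the vector stabiliser has three orbits because $A_7$ is 2-transitive on the 15 nonzero vectors. The hyperplane stabiliser is its dual.

For (2), we have $Q/P=\mathrm{Qd}(U)$. This is the module of functions $U^\#\to\mathbb F_2$ with sum zero, and it complements the constants in the permutation module. As $H$ is perfect, Shapiro's lemma shows that evaluation at $u$ gives an isomorphism
$$H^1(H,Q/P)\cong\mathrm{Hom}(H_u,\mathbb F_2)=\mathrm{Hom}(S_4,\mathbb F_2)\cong\mathbb F_2.$$
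So the nonzero class makes $H_u$ transitive on the two points of $W/Pu$.

For (4) and (5), the identities
$$[a,h][a',h']=[a+\gamma_h(a'),hh'],\qquad \tbinom{k+l}2=\tbinom k2+\tbinom l2+kl$$
show that $G$ is a group. It induces $B$ on both $W$ and $U$, and $Pu$ has index $p$ or $4$ respectively.

The stabiliser $B_1$ of $1\in F$ has index prime to $p$, so $\chi$ and $\kappa$ remain surjective on $B_1$. The map $k\mapsto(k,\binom k2)$ is a bijection $\mathbb Z/4\to\mathbb F_2^2$. Thus every $a\in F$ occurs in an element $[a,h]\in G$ with $h\in B_1$. This element maps $(0,1)$ to $(a,1)$, so $G$ has three orbits.

The groups in (3) are treated in §5.4.

For the converse, let $G$ be exceptional and fix $u\in U^\#$.

### 5.2. Reduction to faithful actions

Suppose that $H$ is not faithful on $U$, and let $N$ be a minimal normal subgroup of $H$ in the kernel. It embeds as a minimal normal subgroup of $A$, and $C_W(N)=0$.

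If $N$ is abelian, it is a $p'$-group with $C_Q(N)=\mathrm{Hom}(U,C_W(N))=0$. This contradicts Lemma 2.1(b).

So $N$ is nonabelian. Type (H2) is impossible because $\mathrm{SL}_2(p)$ has a unique involution. By the list, $N=A^\infty$ is simple of type (H3). As $N\le H_u$ is irreducible on $W$, we get $Pu=0$. Hence $P=0$ and $G\cong H$.

The only $G$-invariant subspaces are $0$, $W$ and $V$, so $C_V(N)=0$. This has two consequences.

- The orbits of $N$ on $W\times\{u\}$ have a common length $p^k>1$.
- The connecting map $U\to H^1(N,W)$ is injective.

Compare (Q1) with the simple groups in (H3). The only alternating group of $p$-power degree among them is $\mathrm{SL}_4(2)\cong A_8$. Those isomorphic to a group $\mathrm{PSL}_n(r)$ with $p\nmid r$ are $\mathrm{SL}_2(4)$, $\mathrm{SL}_3(2)$ and $A_6$, with corresponding indices 6, 8 and 10. The other groups in (Q1) do not occur.

Thus $N$ is $\mathrm{SL}_3(2)$ or $\mathrm{SL}_4(2)$. By (Q2), $N=\mathrm{SL}_3(2)$ and $\dim U=1$. So $G=N$ and $[z]$ is the unique nonzero class. This is the hyperplane stabiliser in (1).

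If $H$ is not faithful on $W$, Lemma 2.1(c) gives the other group in (1).

From now on **$H$ is faithful on both $W$ and $U$**. Since $p$ divides $|H|$, type (H5) does not occur.

### 5.3. The case where $A$ has type (H1)

Identify $W$ with a field $F$ of order $p^d$, and $H$ with $A\le\Gamma\mathrm L_1(F)$. Put $N_0=H\cap F^\times$. Then $H/N_0$ is cyclic of order dividing $d$, and $p\mid d$. Write $H=N\langle\tau\rangle$, where $N$ is the normal $p$-complement and $\tau\neq1$ is a field automorphism of $p$-power order.

By Lemma 2.1(b), $C_Q(N)\ne0$. The $p$-element $\tau$ fixes a nonzero element of this space, which is an $H$-isomorphism $U\to W$. Use it to identify $U$ with $F$, and take $u=1$.

**Step 1. The index $e=|F^\times:N_0|$ satisfies $2e\le p^{\lceil d/4\rceil}$.**

The cyclic group $H/N_0$ is transitive on the $e$ cosets of $N_0$. So $e\mid d$, and since $p\nmid e$ we have $e\le d/p$. For odd $p$, this gives $2e\le 2d/3\le 3\lceil d/4\rceil\le p^{\lceil d/4\rceil}$.

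Let $p=2$. If $d\ge14$, then $2e\le d\le2^{\lceil d/4\rceil}$. For smaller $d$, consider the involution $x\mapsto x^{2^{d/2}}$ of $\langle\tau\rangle$. It fixes one coset of $N_0$, hence all of them, because $H/N_0$ is abelian and transitive. So $e$ divides $\gcd(d,2^{d/2}-1)$. This gives $e=1$ for $d\le10$ and $e\le3$ for $d=12$, as required.

**Step 2. Both $P$ and $C_Q(N)$ consist of multiplications by elements of $F$.**

Suppose that $p^i+p^j\equiv p^k+p^l \pmod{|N_0|}$, with exponents in $\mathbb Z/d$. After a cyclic shift, all four exponents lie in $[0,d-\lceil d/4\rceil]$. By Step 1, the two sides then differ by at most
$$2p^{d-\lceil d/4\rceil}-2\le p^d/e-2<|N_0|.$$
So they are equal, and $\{i,j\}=\{k,l\}$ as multisets.

It follows that the characters $t\mapsto t^{p^{i+j}-p^j}$ of $N_0$ with $i\neq0$ are nontrivial and pairwise distinct. Nontriviality gives $C_Q(N_0)=F$, and Theorem B(iv) gives $P\subseteq F$.

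**Step 3. The group $G$ is as in (4) or (5).**

By Lemma 2.1(b), we may assume that $z$ vanishes on $N$ and that $z(\tau)=a+P$, where $a\in F$ is fixed by $N$. Here $h\in H$ acts on $F\subseteq Q$ as $\gamma_h$.

By Lemma 2.1(a), the affine map $x\mapsto\tau(x)+a$ is a single cycle on $F/P$. The orbit of $0$ consists of $N$-fixed points, so $N$ is trivial on $F/P$.

Put $|F/P|=p^s$. The affine map is represented by a unipotent matrix of size $s+1$ and order $p^s$. Therefore $p^{s-1}<s+1$, which means that $s=1$ or $p^s=4$.

Let $P^\perp$ be the annihilator of $P$ under the trace form. It is centralised by $N$, so it contains an $H$-fixed element $\lambda\ne0$. Conjugating by $(w,x)\mapsto(\lambda w,x)$, we may assume that $1\in P^\perp$. Transitivity gives $\mathrm{Tr}(a)\ne0$.

If $s=1$, then $\chi=\mathrm{Tr}\circ z$ is an epimorphism $H\to\mathbb F_p$, and we have (4).

If $p^s=4$, then $4$ divides $|\tau|$ and $\tau$ acts nontrivially on $F/P$. So $P^\perp=\langle1,\delta\rangle$ with $\tau(\delta)=\delta+1$. Let $\kappa$ be trivial on $N$, with $\kappa(\tau)=1$ or $3$ according as $\mathrm{Tr}(\delta a)=0$ or $1$. The cocycle of the group in (5) agrees with $z$ on $N$ and on $\tau$, hence on $H$.

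### 5.4. The case where $A$ has type (H2)

As $|H|_p=p$, Lemma 2.1(a) gives $P\ne0$. By Theorem B and its proof, $\dim U=2$ and $P$ is spanned by an isomorphism. Use it to identify $U$ with $W$. Then
$$H=\{(\mu(g)g,g):g\in B\}$$
for a character $\mu:B\to\mathbb F_p^\times$. The group $B$ is irreducible of order divisible by $p$, so it contains $\mathrm{SL}_2(p)$. The character $\mu$ is trivial on $\mathrm{SL}_2(p)$.

Take $u=e_1$, and let $T$ be the upper unitriangular group. On $Q/P$, a generator of $T$ has one Jordan block of size 3. If $p=3$, this module is free over $T$, so $[z]=0$, a contradiction.

Let $p\geq5$. The norm map of $T$ on $Q/P$ is zero, so evaluation at $u$ gives an isomorphism
$$H^1(T,Q/P)\cong\mathrm{Hom}(T,W/Pu). \tag{5.1}$$
The element $g=\mathrm{diag}(s,t)\in B$ acts on this line as $\mu(g)t^2/s^2$. Since $|T|=p$, restriction identifies $H^1(H,Q/P)$ with the subspace fixed by $N_B(T)$.

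So $H^1(H,Q/P)\ne0$ exactly when $\mu(g)=s^2/t^2$ for all diagonal $g\in B$. Taking $t=s^{-1}$ forces $p=5$, and the condition then says that $\mu=\det^2$.

Conversely, for $p=5$ and $\mu=\det^2$, the cohomology group has dimension one. By (5.1), each nonzero class makes $T$ transitive on $W/Pu$. The nonzero classes are conjugate under the scalars of $W$. This gives exactly the three groups in (3).

### 5.5. The case where $A$ has type (H3) or (H4)

If $P\ne0$, then $\dim U=\dim W$ by Theorem B(i). If $P=0$, then both $|W|$ and $|U|$ divide $|H|$, by Lemma 2.1(a) and (c). This forces $A$ and $B$ to have type (H3). As $A\cong B$, again $\dim U=\dim W$.

So Proposition 3.1 applies. Let $\tilde S$ be the preimage of $S=H^\infty$ in $G$.

**Case (T).** Here $G\cong H$ and $|G|_2\le q^4f$, where $q=2^f$. So $|G_v|_2\le f$ for $v\in W\times\{u\}$. For $q=2$ this contradicts Lemma 2.1(d).

For $q\ge4$, the subgroup $S_v$ has 2-power index in $S_u$. The quotient $\mathrm{SL}_2(q)$ of $S_u$ has no proper subgroup of 2-power index, so $S_v$ maps onto it. This gives $q\le f$, a contradiction.

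**Case (N).** Identify $W$ with $U$ as $S$-modules. Then $P$ is central in $\tilde S$. The subspace $M=\mathbb F_qu=C_W(S_u)$ is $H_u$-invariant and contains $Pu$. So $H_u$ is transitive on $W/M$ under $*$.

The $S_u$-orbits on $W/M$ have equal length. Their number is a power of $p$ dividing $|H:S|$, so it is at most $f$.

Suppose that $S=\mathrm{SL}_m(q)$, and take $u=e_1$. Let $g=1+E_{13}$ and $h=1+E_{12}$, with lifts $\tilde g,\tilde h\in\tilde S$. We claim that these lifts commute.

- For odd $p$, conjugation by a lift of $\mathrm{diag}(-1,-1,1,\dots,1)$ inverts the central element $[\tilde g,\tilde h]\in P$. So this element is trivial.
- For $p=2$, let $\tilde t$ lift a transvection $t$, and write $\tilde t^2=1+\phi$ with $\phi\in P$. If $\phi\neq0$, then $(\tilde t-1)^2=\phi$ has rank $\frac12\dim V$ and image $W$. All Jordan blocks of $\tilde t$ then have size 4, so $t-1$ has rank $\frac12\dim W$ on $W$. This is false for $m\ge3$. Hence $\tilde g$, $\tilde h$ and $\tilde g\tilde h$ are involutions, and the claim follows.

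Put $v'=(0,e_2)$ and $v=(\tilde h-1)v'$. Then $v\in W\times\{u\}$, and
$$(\tilde g-1)v=(\tilde h-1)(\tilde g-1)v'\in(h-1)W=M.$$
Since also $(g-1)W=M$, the element $g$ acts trivially on $W/M$ under $*$. So does its normal closure $O_p(S_u)$. Thus $S_u$ acts through $\mathrm{SL}_{m-1}(q)$.

If $m=3$, the orbits have $p$-power length at least $q^2/f>|\mathrm{SL}_2(q)|_p$, which is impossible. If $m\ge4$ and $(m,q)\neq(4,2)$, then (Q2) gives a fixed point. There are then $q^{m-1}>f$ orbits, again impossible.

If $H=S=\mathrm{SL}_4(2)$, the stabiliser of $u$ in a subgroup $A_7$ complements $O_2(S_u)$. It is therefore transitive on $W/M$.

So in both remaining cases, $H=\mathrm{SL}_4(2)$ and $H=A_7$, there is a subgroup $A_7\le H$ whose vector stabiliser is transitive on $W/M$. Let $G_0$ be generated by its preimage in $G$ and the element $\iota\in Q$ given by the identity map $U\to W$. Then $G_0$ is exceptional of order 5040. The 240 vectors outside $W$ have stabilisers of order 21.

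By Lemma 2.1(d), $\iota$ is the only involution of $G_0$. The module $V$ is free over $\langle\iota\rangle$. By (Q5), it is free over a Sylow 2-subgroup of $G_0$, which has order 16. This contradicts $\dim V=8$.

**Case (D).** Every nonzero $b\in\mathcal B$ is nondegenerate, by irreducibility.

Suppose first that $S=\mathrm{SL}_3(2)$. Then $H=S$ and $W\cong U^*$, and $P$ lies in the simple module of alternating forms. If $P=0$, the vectors outside $W$ have stabilisers of order $168/56=3$, contrary to Lemma 2.1(d). So $P$ is the whole module of alternating forms. As $[z]\ne0$, we obtain (2).

Now let $S\neq\mathrm{SL}_3(2)$. For $b\in\mathcal B$, the map $\phi\mapsto(x\mapsto b(\phi x,x))$ induces an $S$-homomorphism $Q/P\to\mathrm{Qd}(U)$. Proposition 4.1 gives
$$b(z(g)u,u)=0\qquad(b\in\mathcal B,\ g\in S_u). \tag{5.2}$$

In type (H4) we have $|H|_3=3$. So $Pu$ is a hyperplane, equal to $\ker b(\cdot,u)$ for $b\neq0$. A Sylow 3-subgroup of $H_u$ lies in $S$, and by (5.2) it fixes $0\in W/Pu$. This contradicts Lemma 2.1(a).

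In type (H3) we construct a nonempty proper $G$-invariant subset of $V\setminus W$.

Let $b\in\mathcal B$. By (5.2), the function $(w,u)\mapsto b(w,u)$ on the coset $W\times\{u\}$ is invariant under the stabiliser of that coset in $\tilde S$. Since $S$ is transitive on $U^\#$, it extends to an $\tilde S$-invariant function $\psi:V\setminus W\to\mathbb F_p$ satisfying
$$\psi(v+w)=\psi(v)+b(w,v+W)\qquad(w\in W). \tag{5.3}$$
An $\tilde S$-invariant function satisfying (5.3) is unique up to an additive constant.

Consider the sum of $\psi$ over the nonzero vectors of a linear complement to $W$. Changing the complement changes this sum by $\sum_{x\in U} b(\phi x,x)$ for some $\phi\in Q$, which is zero by (Σ). Adding a constant $k$ to $\psi$ changes the sum by $-k$. So there is exactly one choice $\psi_b$ whose sum is zero for every complement.

By uniqueness, $b\mapsto\psi_b$ is linear. The group $G$ normalises $\tilde S$, acts on $\mathcal B$, and permutes the complements of $W$. Uniqueness therefore also gives $\psi_{g\cdot b}(gv)=\psi_b(v)$ for all $g\in G$. Hence
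$$Z=\{v\in V\setminus W:\psi_b(v)=0\text{ for all }b\in\mathcal B\}$$
is $G$-invariant.

The map $b\mapsto b(\cdot,u)$ is injective on $\mathcal B$. So for $v\in W\times\{u\}$ there is $w\in W$ with $b(w,u)=-\psi_b(v)$ for all $b\in\mathcal B$. By (5.3), $v+w\in Z$, so $Z$ is nonempty. Since $\mathcal B\ne0$, equation (5.3) also shows that $Z\neq V\setminus W$.

This contradicts the transitivity of $G$ on $V\setminus W$, and completes the proof of Theorem A. ∎
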